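\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\ap}{\mathrm{AP}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\U}{\mathbin{\mathbf{U}}}
\newcommand{\W}{\mathbin{\mathbf{W}}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Fit}{\mathrm{Fit}}

\title{Universal HyperLTL Is Undecidable over Infinite Models,\\ Uncountable Ones Are No Harder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
HyperLTL satisfiability is highly undecidable in general, but decidable for the $\exists^*\forall^*$ fragment, which contains many standard information-flow policies. The decision procedure only inspects models with a handful of traces. It does not tell whether a policy can be met by a system with infinitely many behaviours.

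We prove that this question is undecidable, already for safety sentences with two universal quantifiers. More precisely, for $\exists^*\forall^*$ sentences, the existence of an infinite model and the existence of an uncountable model are both $\Pi^0_1$-complete. This leads to a classification of both problems for every quantifier prefix. We also give a sentence with two universal quantifiers whose largest models have cardinality exactly $\aleph_1$. It has a model as large as the continuum if and only if the continuum hypothesis holds.

Finally, we obtain answers to two open questions on automatic structures. The existence of infinite, or uncountable, cliques in $\omega$-automatic graphs is undecidable, and so is the separability of automatic relations by recognisable ones.
\end{abstract}

\section{Introduction}

An information-flow policy restricts which executions of a system may occur together. It is therefore a property of sets of traces, a \emph{hyperproperty}~\cite{CS10}. The logic HyperLTL~\cite{CFKMRS14} describes such properties by a prefix of trace quantifiers followed by an LTL formula. Often, universal quantifiers suffice. For instance,
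\[
\forall\pi.\ \forall\pi'.\ (o_\pi\leftrightarrow o_{\pi'})\W\neg(i_\pi\leftrightarrow i_{\pi'})
\]
says that two executions produce the same output for as long as they receive the same public input. This is a $2$-safety property: every violation is visible on finite prefixes of two traces.

Fortin, Kuijer, Totzke, and Zimmermann~\cite{FKTZ25} proved that HyperLTL satisfiability is $\Sigma^1_1$-complete. Their lower bound needs an existential quantifier in the scope of a universal one, so that each trace can demand a successor. Without this pattern, that is, in the $\exists^*\forall^*$ fragment, satisfiability is decidable~\cite{FH16}.

However, decidability holds for a degenerate reason. A universal sentence has a nonempty model if and only if it has a model with a single trace. So a policy passes the satisfiability test even if it rules out every system with two behaviours. One would rather know whether it leaves room for infinitely many. Known results bound the \emph{smallest} models of a satisfiable sentence, which are countable for HyperLTL~\cite{FZ17} and of size at most $\cont=2^{\aleph_0}$ for HyperCTL$^*$~\cite{FKTZ25}. Here, we ask about the \emph{largest} models.

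In another guise, this question has been open since 2010. The models of a sentence $\forall\pi.\forall\pi'.\psi$ are the cliques of a graph on infinite words whose edges are recognised by a B\"uchi automaton, an \emph{$\omega$-automatic graph}. Over finite words, the existence of an infinite clique is decidable~\cite{Rubin08}. Kuske~\cite{Kuske10} asked whether the existence of large cliques can be decided over infinite words, and the problem was taken up again in~\cite{BGLZ22,BG23}. As far as we know, only special cases have been solved.

\paragraph{Our Contributions.}
We determine, for every quantifier prefix, how hard it is to decide whether a HyperLTL sentence has an infinite model, and whether it has an uncountable one.
\begin{center}
\begin{tabular}{llll}
\hline
prefix & nonempty model & infinite model & uncountable model\\
\hline
$\exists^m$, $\exists^m\forall$ & decidable & decidable & decidable\\
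$\exists^m\forall^k$, $k\ge2$ & decidable & $\Pi^0_1$-complete & $\Pi^0_1$-complete\\
all others & $\Sigma^1_1$-complete & $\Sigma^1_1$-complete & $\Sigma^1_1$-complete\\
\hline
\end{tabular}
\end{center}
The two $\Pi^0_1$ entries are our main result. The other entries are known or follow by known methods.

For the lower bound, the obstacle is that models of universal sentences are closed under subsets. If traces represent the configurations of a machine, then no trace can insist that its successor is present. We overcome this by letting each trace offer many configurations, arranged in nested intervals, in such a way that \emph{any} $n$ traces contain $n$ consecutive configurations of a computation at some common position. The reduction has a large gap. If the machine runs forever, then our $2$-safety sentence has a closed model of size $\cont$. If it halts, then finitely many LTL formulas tell apart any two traces of any model.

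For the upper bounds, the obstacle is that compactness fails: a universal sentence may have models of every finite size and no infinite one. We recover compactness by prescribing how the traces of a model branch off from each other. We show that one fixed, computable branching pattern captures all infinite models, and another one captures all uncountable models. Thus the existence of an uncountable model, on its face a statement of third-order arithmetic, is co-recursively enumerable.

The second pattern also yields a short sentence with two universal quantifiers that has a model of size $\aleph_1$ and no larger one. So, whether this sentence has a model of size $\cont$ is independent of ZFC.

Finally, we draw consequences. Besides settling the clique problem, the gap in our reduction shows that separability of automatic relations by recognisable relations is undecidable, which was left open by Barcel\'o, Figueira, and Morvan~\cite{BFM23}. It also shows that one cannot decide whether a finite-state system can be used to transmit an unbounded number of secret bits without error.

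\section{Preliminaries}

Let $\ap$ be a finite set of atomic propositions and $\Sigma=2^{\ap}$. A \emph{trace} is a word in $\Sigma^\omega$. Any other finite alphabet is handled by using its letters as propositions and allowing only singletons. We write $t[p,q)$ for the factor of $t$ from position $p$ up to, but excluding, $q\le\infty$. A $k$-tuple of words of equal length is identified with a word over $\Sigma^k$. For a family $(w_i)_{i\in I}$ of words of equal length and $\ii=(i_1,\dots,i_k)\in I^k$, we write $w_\ii$ for $(w_{i_1},\dots,w_{i_k})$.

We equip $\Sigma^\omega$ with the Cantor topology. A set is \emph{perfect} if it is nonempty, closed, and has no isolated points. Perfect sets have cardinality $\cont$. We refer to~\cite{Kechris95} for basic facts on Borel sets and Baire category.

\subsection{HyperLTL}

A HyperLTL sentence has the form $Q_1\pi_1.\cdots Q_k\pi_k.\ \psi$ with $Q_i\in\{\exists,\forall\}$. Its \emph{matrix} $\psi$ is built from atoms $a_{\pi_i}$, for $a\in\ap$, by Boolean connectives and the temporal operators $\X$ and $\U$. The operators $\F$ and $\G$ are derived, and $\psi\W\chi$ abbreviates $(\psi\U\chi)\vee\G\psi$. The matrix is evaluated as an LTL formula on a tuple $(t_1,\dots,t_k)$ of traces, where $a_{\pi_i}$ holds at position $p$ if $a\in t_i(p)$. A set $T$ of traces is a \emph{model} of the sentence if the sentence is true when its quantifiers range over $T$.

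A matrix defines a relation $R\subseteq(\Sigma^\omega)^k$, and one can compute a B\"uchi automaton for it. Conversely, every relation definable in first-order logic over positions, with the order and the letter predicates, is effectively definable by a matrix~\cite{Kamp68,GPSS80}. A universal sentence is a \emph{safety sentence} if its matrix defines a closed relation.

\subsection{Satisfiability by Large Models}

We study three decision problems, each of which takes a sentence as input.
\begin{itemize}
\item \emph{Infinite satisfiability}: is there an infinite model?
\item \emph{Uncountable satisfiability}: is there an uncountable model?
\item \emph{Perfect satisfiability}: is there a model that contains a perfect set?
\end{itemize}
For universal sentences, the last problem asks for a countable, or equivalently a finitely-branching, transition system that satisfies the sentence and has uncountably many traces. Indeed, the trace set of a countable system is analytic, so it contains a perfect set if it is uncountable. Conversely, the prefixes of a perfect set that start with a fixed letter form a finitely-branching system.

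Recall that $\Sigma^0_1$ is the class of recursively enumerable sets and $\Pi^0_1$ that of their complements. The class $\Sigma^1_1$ consists of the sets definable in arithmetic with leading existential quantifiers over functions from $\nats$ to $\nats$.

Our upper bounds hold for all $\omega$-regular relations. Call $T$ a \emph{model of a relation} $R\subseteq(\Sigma^\omega)^k$ if $T^k\subseteq R$.

\begin{lem}\label{lem:exists}
Given an $\exists^*\forall^*$ sentence $\varphi$, one can compute an $\omega$-regular relation $R$ such that each of the three problems has the same answer for $\varphi$ and for $R$.
\end{lem}

\begin{proof}
Let $\varphi$ have prefix $\exists^m\forall^k$ and matrix $\psi$, where we may assume $k\ge2$. View a word over $\Sigma^{m+1}$ as a pair $(\bar s,t)$ of an $m$-tuple of traces and a trace. Let $R$ contain $((\bar s_1,t_1),\dots,(\bar s_k,t_k))$ if all $\bar s_i$ are the same tuple $\bar s$, and $(\bar s,\bar y)$ satisfies $\psi$ for every $k$-tuple $\bar y$ drawn from the entries of $\bar s$ and $t_1,\dots,t_k$. The nonempty models of $R$ are the nonempty sets $\{\bar s\}\times Y$ such that $Y$ together with the entries of $\bar s$ is a model of $\varphi$ with witnesses $\bar s$.
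\end{proof}

\section{Infinite satisfiability is $\Pi^0_1$-complete}\label{sec:infinite}

This section is devoted to the first of the three problems.

\begin{thm}\label{thm:infinite}
Infinite satisfiability for $\exists^*\forall^*$ sentences is $\Pi^0_1$-complete. It is $\Pi^0_1$-hard for safety sentences with prefix $\forall\forall$.
\end{thm}

For the upper bound, it is not enough to look for models of every finite size. Consider the following variant of a sentence from~\cite[Section~4.2]{FKTZ25}, over $\ap=\{a,e\}$:
\[
\forall\pi.\ \forall\pi'.\ (\neg e_\pi\wedge\neg e_{\pi'})\U\G(e_\pi\wedge e_{\pi'}\wedge\neg a_\pi).
\]
All traces of a model become equal to $\{e\}^\omega$ at one common position. So its models are finite, but can be arbitrarily large.

\subsection{Infinite satisfiability is in $\Pi^0_1$}\label{sec:templates}

Fix an $\omega$-regular relation $R\subseteq(\Sigma^\omega)^k$ and a B\"uchi automaton $\aut$ for it, with initial state $q_I$ and set $F$ of accepting states. We assume that every state has a transition on every letter. We develop the argument in a general form, as we use it again in Section~\ref{sec:uncountable}.

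A \emph{template} consists of the following data, computable from $n$ and $k$:
\begin{itemize}
\item finite nonempty sets $I_0,I_1,\dots$ of \emph{nodes}, regarded as disjoint, with $|I_0|=1$;
\item a \emph{parent} $i^-\in I_n$ for every $i\in I_{n+1}$;
\item sets $K_{n+1}\subseteq I_{n+1}^k$ of \emph{tracked} tuples.
\end{itemize}
The parent $\ii^-$ of a tuple is taken componentwise. A \emph{branch} is a sequence $b$ with $b(n)\in I_n$ and $b(n+1)^-=b(n)$ for all $n$. A set $B$ of branches is \emph{coherent} if, for all $b_1,\dots,b_k\in B$, the tuple $(b_1(n),\dots,b_k(n))$ is tracked for all but finitely many $n$.

Intuitively, the nodes stand for prefixes of traces, and the tracked tuples are those on which $\aut$ has to make progress. Formally, a \emph{realisation} of the template consists of numbers $0=\ell_0<\ell_1<\cdots$, a word $w_i\in\Sigma^{\ell_n}$ for each $i\in I_n$, and a state $q(\ii)$ for each $\ii\in I_n^k$, subject to three conditions.
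\begin{enumerate}
\item[(R1)] The words on each level are pairwise distinct, and $w_{i^-}$ is a prefix of $w_i$.
\item[(R2)] $\aut$ has a run on $w_\ii$ from $q_I$ to $q(\ii)$.
\item[(R3)] If $\ii\in K_{n+1}$, then $\aut$ has a run on $w_\ii[\ell_n,\ell_{n+1})$ from $q(\ii^-)$ to $q(\ii)$ that visits $F$.
\end{enumerate}
A \emph{realisation of height $n$} is defined in the same way, using only the levels $0,\dots,n$.

\begin{lem}\label{lem:sound}
Fix a realisation, and for a branch $b$ let $t_b$ be the limit of the words $w_{b(n)}$. The map $b\mapsto t_b$ is injective and continuous. If $B$ is coherent, then $\{t_b\mid b\in B\}$ is a model of $R$.
\end{lem}

\begin{proof}
The first claim follows from (R1). Let $b_1,\dots,b_k\in B$ and $\ii_n=(b_1(n),\dots,b_k(n))$. Choose $m$ such that $\ii_n$ is tracked for all $n>m$. Concatenate the run given by (R2) for $\ii_m$ with the runs given by (R3) for $\ii_{m+1},\ii_{m+2},\dots$. The result is an accepting run on $(t_{b_1},\dots,t_{b_k})$.
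\end{proof}

The next lemma is the compactness property we need. It holds because a finite automaton sees only a bounded amount of information about each level, however long its words are.

\begin{lem}\label{lem:compact}
For every template, the set of automata $\aut$ for which it has a realisation is in $\Pi^0_1$.
\end{lem}

\begin{proof}
A realisation is determined by its states and its \emph{segments} $z_i=w_i[\ell_{n-1},\ell_n)$, for $i\in I_n$ and $n\ge1$. Let $(z_i)_{i\in I_n}$ be any family of nonempty words of equal length. Its \emph{profile} records
\begin{itemize}
\item which of the words $z_i$ are equal, and
\item for all $\ii\in I_n^k$ and all states $p,q$, whether $\aut$ has a run on $z_\ii$ from $p$ to $q$, and whether it has such a run that visits $F$.
\end{itemize}
Each level has finitely many profiles. The profile of a componentwise concatenation can be computed from the profiles of the two factors. So we can compute the set of profiles of a level, by closing the profiles of families of letters under this product.

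Condition (R1) amounts to saying that distinct nodes with the same parent have distinct segments. Hence, whether given segments and states for the levels up to $n$ satisfy (R1)--(R3) depends only on the profiles and the states, and can be decided from them.

The finite sequences of profiles and state maps that pass this test form a finitely-branching tree whose levels are computable. A realisation yields an infinite path in this tree. Conversely, an infinite path yields a realisation, by choosing for each level any family of segments with the prescribed profile. By K\H{o}nig's lemma, a realisation exists if and only if every level of the tree is nonempty. This is a $\Pi^0_1$ condition.
\end{proof}

The \emph{comb template} has $I_n=\{0,\dots,n-1\}\cup\{\infty\}$. The parent of $n\in I_{n+1}$ is $\infty$, and every other node of $I_{n+1}$ has the node of the same name as its parent. The tracked tuples are $K_{n+1}=\{0,\dots,n-1\}^k$.

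\begin{lem}\label{lem:comb}
$R$ has an infinite model if and only if the comb template has a realisation.
\end{lem}

\begin{proof}
The branches that eventually leave $\infty$ form an infinite coherent set. So a realisation gives an infinite model by Lemma~\ref{lem:sound}.

Conversely, let $T$ be an infinite model, and fix an accepting run on every tuple in $T^k$. As $\Sigma^\omega$ is compact, $T$ has an accumulation point $t_\infty$, which need not be in $T$. We choose traces $t_n\in T$ and numbers $\ell_{n+1}$ inductively, starting from $\ell_0=0$. Let $t_n\ne t_\infty$ agree with $t_\infty$ on the first $\ell_n$ positions. Then take $\ell_{n+1}>\ell_n$ so large that $t_n$ and $t_\infty$ differ before $\ell_{n+1}$, and that the fixed run on each tuple over $t_0,\dots,t_{n-1}$ visits $F$ between $\ell_n$ and $\ell_{n+1}$.

For $i\in I_n$, put $w_i=t_i[0,\ell_n)$. If $\ii\in I_n^k$ does not contain $\infty$, let $q(\ii)$ be the state of the fixed run on $t_\ii$ after $\ell_n$ letters. Otherwise, let $q(\ii)$ be any state reachable from $q_I$ on $w_\ii$. These choices satisfy (R1)--(R3).
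\end{proof}

Lemmas~\ref{lem:exists}, \ref{lem:compact}, and~\ref{lem:comb} prove the upper bound of Theorem~\ref{thm:infinite}.

\subsection{Infinite satisfiability is $\Pi^0_1$-hard}\label{sec:hard}

We reduce from the problem of whether a deterministic Turing machine runs forever on the empty tape. The following statement is stronger than what Theorem~\ref{thm:infinite} requires, and it is the source of all our $\Pi^0_1$ and $\Sigma^0_1$ lower bounds.

\begin{thm}\label{thm:gap}
Given a deterministic Turing machine $M$, one can compute a safety sentence $\varphi_M$ with prefix $\forall\forall$ such that the following holds.
\begin{enumerate}
\item If $M$ runs forever, then $\varphi_M$ has a perfect model.
\item If $M$ halts, then the set of all traces can be partitioned into finitely many LTL-definable classes such that no model of $\varphi_M$ contains two traces from the same class.
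\end{enumerate}
\end{thm}

We assume that the tape of $M$ is infinite to the right only, and that $M$ never tries to leave it. A configuration is written as a word over an alphabet $\Gamma$ that consists of the tape symbols and the pairs of a state and a tape symbol. Let $C_i\subseteq\Gamma^+$ be the set of words that describe the configuration reached after $i$ steps, with any number of trailing blanks. If $M$ halts after fewer than $i$ steps, then $C_i=\emptyset$. Write $c\vdash d$ if $c$ and $d$ are configurations of the same length and $M$ moves from $c$ to $d$ in one step. Then:
\begin{enumerate}
\item[(M1)] If $c\in C_i$ and $c\vdash d$, then $d\in C_{i+1}$.
\item[(M2)] If $M$ runs forever, then for each $n\ge1$ there are $c_0\vdash\cdots\vdash c_{n-1}$ with $c_0\in C_0$.
\end{enumerate}
Each $C_i$ is first-order definable, and first-order definitions of $C_0$ and of $\vdash$ can be computed from $M$.

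We begin with a relation on finite words that turns computations into cliques. Let $\Sigma_0=\Gamma\cup\{\#,\$\}$. A \emph{row} is a word in
\[
\big(\$\,\Gamma^+(\#\,\Gamma^+)^*\big)^+.
\]
Its \emph{cells} are its maximal factors over $\Gamma$. The symbols $\$$ divide the sequence of cells into nonempty intervals, which we call \emph{groups}. We write $u\to v$ if $u$ and $v$ are rows whose cells occupy the same positions, and
\begin{enumerate}
\item[(E1)] some group of $u$ has all its cells in $C_0$, and
\item[(E2)] within every group of $u$ lies a group of $v$ such that $c\vdash d$ holds for each cell $d$ of that group of $v$ and the cell $c$ of $u$ at the same positions.
\end{enumerate}
The relation $\to$ is first-order definable, effectively in $M$.

\begin{lem}\label{lem:rows}
\leavevmode
\begin{enumerate}
\item If $M$ runs forever, then for each $n$ there are pairwise distinct rows $u_1,\dots,u_n$ with $u_i\to u_j$ for all $i<j$.
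\item If $M$ halts, then there is a map $\rk$ from $\Sigma_0^*$ to a finite set of integers such that $u\to v$ implies $\rk(u)<\rk(v)$, and the preimage of each integer is first-order definable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $c_0\vdash\cdots\vdash c_{n-1}$ as in (M2). The rows will behave like the digits of a counter. Each has $n!$ cells, indexed in lexicographic order by the tuples $(a_1,\dots,a_n)$ with $0\le a_i<i$ for all $i$. In the row $u_i$, the cell with index $(a_1,\dots,a_n)$ contains $c_{a_i}$, and two cells are in the same group if their indices agree on $a_1,\dots,a_i$. For $n=3$, the rows are
\[
\begin{array}{rcl}
u_1&=&\$\,c_0\,\#\,c_0\,\#\,c_0\,\#\,c_0\,\#\,c_0\,\#\,c_0,\\
u_2&=&\$\,c_0\,\#\,c_0\,\#\,c_0\,\$\,c_1\,\#\,c_1\,\#\,c_1,\\
u_3&=&\$\,c_0\,\$\,c_1\,\$\,c_2\,\$\,c_0\,\$\,c_1\,\$\,c_2.
\end{array}
\]
The rows are distinct, because $u_i$ has $i!$ groups. Let $i<j$. Any group of $u_i$ with $a_i=0$ witnesses (E1). For (E2), consider the group of $u_i$ given by $(a_1,\dots,a_i)$. Since $a_i+1\le i<j$, this tuple has an extension $(a_1,\dots,a_j)$ with $a_j=a_i+1$. The extension determines a group of $u_j$ within the given group of $u_i$. On all its cells, $u_i$ contains $c_{a_i}$ and $u_j$ contains $c_{a_i+1}$.

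(2) Suppose that $M$ halts after $H$ steps. Let $\rk(u)$ be the largest $i$ such that $u$ is a row in which some group has all its cells in $C_i$, and let $\rk(u)=-1$ if there is no such $i$. Groups are nonempty and $C_i=\emptyset$ for $i>H$. So $\rk$ is well defined, takes values in $\{-1,\dots,H\}$, and has first-order definable preimages.

Now let $u\to v$ and $i=\rk(u)$. By (E1), $i\ge0$. Apply (E2) to a group of $u$ whose cells are in $C_i$. By (M1), we obtain a group of $v$ whose cells are in $C_{i+1}$. Hence $\rk(v)>i$.
\end{proof}

It remains to chain larger and larger cliques of rows into traces.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Extend $\Sigma_0$ by two new letters $0$ and $1$, called \emph{bits}. A \emph{block} of a trace is the factor strictly between two consecutive occurrences of bits. Let $S$ be the set of pairs $(t,t')$ of traces over this alphabet such that
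\begin{enumerate}
\item[(S1)] $t$ and $t'$ have bits at the same positions,
\item[(S2)] if $t\ne t'$, then the first position where they differ carries a bit, and
\item[(S3)] if they first differ at position $p$, with $t(p)=0$ and $t'(p)=1$, then $u\to u'$ holds for every block $u$ of $t$ after $p$ and the block $u'$ of $t'$ at the same positions.
\end{enumerate}
The relation $S$ is first-order definable, so we can compute a matrix $\psi$ for it. Let $\varphi_M=\forall\pi.\forall\pi'.\psi$. Every violation of these conditions is witnessed by a finite prefix, so $\varphi_M$ is a safety sentence.

Suppose that $M$ runs forever. For each $m\ge1$, Lemma~\ref{lem:rows} gives rows $u_s$ of equal length, indexed by $s\in\{0,1\}^m$, such that $u_s\to u_{s'}$ whenever $s$ is lexicographically smaller than $s'$. For $\beta=\beta_1\beta_2\cdots\in\{0,1\}^\omega$, let
\[
t_\beta=\beta_1\,u_{\beta_1}\,\beta_2\,u_{\beta_1\beta_2}\,\beta_3\,u_{\beta_1\beta_2\beta_3}\cdots.
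\]
Any two of these traces satisfy (S1) and (S2). If $\beta$ and $\beta'$ first differ at index $r$, with $\beta_r=0$, then $\beta_1\cdots\beta_m$ is smaller than $\beta'_1\cdots\beta'_m$ for all $m\ge r$. This gives (S3). So the traces $t_\beta$ form a model. It is perfect, being the image of $\{0,1\}^\omega$ under a continuous injection.

Suppose that $M$ halts. We colour the traces with finitely many colours, using separate colours for the following three cases.
\begin{itemize}
\item A trace with infinitely many bits is coloured by the largest value that $\rk$ takes on infinitely many of its blocks.
\item A trace with finitely many bits is coloured by its last bit and the value of $\rk$ on its last block, with default values if these do not exist.
\item Traces with letters outside our alphabet get one further colour. They belong to no model.
\end{itemize}
Each colour class is first-order definable, and hence LTL-definable.

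Let $t\ne t'$ belong to a model. By (S2) and symmetry, we may assume that they first differ at a position $p$ with $t(p)=0$ and $t'(p)=1$. By (S3) and Lemma~\ref{lem:rows}, every block of $t$ after $p$ has a smaller value of $\rk$ than the corresponding block of $t'$. So the colours differ if there are infinitely many bits, and also if there are finitely many and some bit follows $p$. In the remaining case, $p$ is the position of the last bit, and the colours differ in that bit.
\end{proof}

This completes the proof of Theorem~\ref{thm:infinite}. Note that for each $n$ it is decidable whether a universal sentence has a model with $n$ traces. Hence, among the $\forall\forall$ sentences that have a largest finite model, the size of that model is not bounded by any computable function of the sentence.

\section{Uncountable satisfiability is $\Pi^0_1$-complete}\label{sec:uncountable}

We now turn to uncountable models. These cannot be listed by a function on the natural numbers, so one might expect a jump in complexity like the one from HyperLTL to HyperCTL$^*$~\cite{FKTZ25}. There is no such jump.

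\begin{thm}\label{thm:uncountable}
Uncountable satisfiability and perfect satisfiability for $\exists^*\forall^*$ sentences are $\Pi^0_1$-complete. Both are $\Pi^0_1$-hard for safety sentences with prefix $\forall\forall$.
\end{thm}

Hardness follows from Theorem~\ref{thm:gap}. Every uncountable $\omega$-regular language contains a perfect set, which suggests that the two problems coincide. They do not.

\begin{thm}\label{thm:aleph}
There is a sentence $\varphi_{\aleph_1}$ with prefix $\forall\forall$ that has a model of cardinality $\aleph_1$, no larger model, and no perfect model. In particular, it has a model of cardinality $\cont$ if and only if the continuum hypothesis holds.
\end{thm}

Section~\ref{sec:string} introduces a template with an uncountable coherent set. We use it in Section~\ref{sec:upper} for the upper bounds and in Section~\ref{sec:aleph} for Theorem~\ref{thm:aleph}. Section~\ref{sec:prefixes} treats the remaining quantifier prefixes.

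\subsection{An Uncountable Coherent Set}\label{sec:string}

In the \emph{string template}, every level is linearly ordered. The level $I_0$ is a singleton. The level $I_{n+1}$ consists of the nonempty binary strings of length at most $|I_n|$, in lexicographic order, where a proper prefix precedes its extensions. The parent of a string of length $r$ is the $r$-th element of $I_n$. A tuple of strings is tracked if its entries are all prefixes of one string.

Thus, a branch is extended by choosing an arbitrary string of the length dictated by its current node. For all branches $b$ and $d$,
\begin{equation}\label{eq:length}
d(n)<b(n)\quad\text{implies}\quad |d(n+1)|<|b(n+1)|.
\end{equation}
Write $d\prec b$ if $d(n)$ is a proper prefix of $b(n)$ for all but finitely many $n$, and $d(n)0$ is a prefix of $b(n)$ for infinitely many $n$. This relation is transitive and irreflexive, and every $\prec$-chain is coherent. The second condition leaves room for a later branch to overtake $b$ while still extending $d$.

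\begin{lem}\label{lem:chain}
The string template has a $\prec$-chain of cardinality $\aleph_1$.
\end{lem}

\begin{proof}
We construct an increasing sequence $(b_\alpha)_{\alpha<\omega_1}$ by transfinite recursion. Let $b_0(n)$ be the string $0$ for all $n\ge1$. This is a branch, because $0$ is the first element of each of these levels. Every branch $d$ with $d=b_0$ or $b_0\prec d$ has a level $n$ where $d(n)$ starts with $0$, so that $d(n)$ is not the last element of $I_n$.

For the successor step, let $d=b_\alpha$. Choose such a level $n_0$ and a node $b(n_0)>d(n_0)$. This determines $b$ on the earlier levels. For $n>n_0$, let $b(n)$ be $d(n)$ padded with zeros to the required length. By~\eqref{eq:length} and induction, at least one zero is appended, so that $b(n)>d(n)$ again. Hence $d\prec b$, and we put $b_{\alpha+1}=b$.

For a countable limit ordinal $\alpha$, let $d_0\prec d_1\prec\cdots$ be cofinal among the branches constructed so far. Choose levels $n_0<n_1<\cdots$ such that $d_0(n_0)$ is not the last element of its level and, for every $m$,
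\begin{itemize}
\item $d_m(n)$ is a prefix of $d_{m+1}(n)$ for all $n\ge n_{m+1}$, and
\item $d_m(n_{m+1})0$ is a prefix of $d_{m+1}(n_{m+1})$.
\end{itemize}
Choose $b(n_0)>d_0(n_0)$, and suppose inductively that $b(n_m)>d_m(n_m)$. For $n_m<n\le n_{m+1}$, let $b(n)$ be $d_m(n)$ padded with ones to the required length. As before, at least one symbol is appended each time. So $b(n_{m+1})$ starts with $d_m(n_{m+1})1$ and is therefore larger than $d_{m+1}(n_{m+1})$, which continues the induction.

If $j\le m$ and $n_m<n\le n_{m+1}$, then $d_j(n)$ is a prefix of $d_m(n)$, and hence a proper prefix of $b(n)$. So, for each $j$, the string $d_j(n)$ is a proper prefix of $b(n)$ for all $n>n_j$. Applying this to $j+1$ and using $d_j\prec d_{j+1}$, we obtain $d_j\prec b$. We put $b_\alpha=b$.
\end{proof}

\subsection{Uncountable and perfect satisfiability are in $\Pi^0_1$}\label{sec:upper}

Let $R$ and $\aut$ be as in Section~\ref{sec:templates}, and let $T$ be a model of $R$. We build realisations level by level, making sure that many families of traces from $T$ remain compatible with the choices made so far.

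Let $\rho$ be a realisation of height $n$ of some template.
\begin{itemize}
\item A family $x\in T^{I_n}$ \emph{fits} $\rho$ if each $x_i$ starts with $w_i$ and, for each $\ii\in I_n^k$, the automaton accepts $x_\ii[\ell_n,\infty)$ from $q(\ii)$. Let $\Fit(\rho)$ be the set of these families.
\item A family $y\in T^{I_{n+1}}$ \emph{splits} $\rho$ if its members are pairwise distinct, each $y_i$ starts with $w_{i^-}$ and, for each $\ii\in K_{n+1}$, the automaton accepts $y_\ii[\ell_n,\infty)$ from $q(\ii^-)$.
\end{itemize}
There is a unique realisation $\rho_0$ of height $0$, and $\Fit(\rho_0)=T$.

\begin{lem}\label{lem:split}
Every family that splits $\rho$ fits one of the countably many realisations of height $n+1$ that extend $\rho$.
\end{lem}

\begin{proof}
Let $y$ split $\rho$. For each $\ii\in I_{n+1}^k$, choose an accepting run on $y_\ii$, which exists as $T$ is a model. If $\ii$ is tracked, choose a run that is in state $q(\ii^-)$ after $\ell_n$ letters. This is possible by (R2) and the definition of splitting. Take $\ell_{n+1}>\ell_n$ so large that the words $w_i=y_i[0,\ell_{n+1})$ are pairwise distinct and all chosen runs visit $F$ between $\ell_n$ and $\ell_{n+1}$. Let $q(\ii)$ be the state of the run on $y_\ii$ after $\ell_{n+1}$ letters. This defines an extension of $\rho$ that $y$ fits.
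\end{proof}

\begin{lem}\label{lem:string}
$R$ has an uncountable model if and only if the string template has a realisation.
\end{lem}

\begin{proof}
A realisation gives an uncountable model by Lemmas~\ref{lem:sound} and~\ref{lem:chain}.

Conversely, let $T$ be an uncountable model. We define \emph{large} subsets of $T^m$ by induction on $m$. A subset of $T^0$ is large if it is nonempty. A set $A\subseteq T^{m+1}$ is large if its section $\{\bar x\mid(t,\bar x)\in A\}$ is large for uncountably many $t$. If a large set is covered by countably many sets, then one of them is large. This follows by induction on $m$: for each of uncountably many $t$, one of the covering sets has a large section at $t$, and the same set does so for uncountably many $t$.

Identify $T^{I_n}$ with $T^{|I_n|}$ via the order on $I_n$. We construct realisations $\rho_n$ of height $n$, each extending the previous one, such that $\Fit(\rho_n)$ is large. Their union is then a realisation. The set $\Fit(\rho_0)=T$ is large.

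Suppose that $\rho_n$ is given, and let $m=|I_n|$. Call $(t_1,\dots,t_r)\in T^r$, with $r\le m$, \emph{good} if the set of its completions to a member of $\Fit(\rho_n)$ is a large subset of $T^{m-r}$. The empty sequence is good, a good sequence of length less than $m$ has uncountably many good extensions by one trace, and the good sequences of length $m$ are the members of $\Fit(\rho_n)$.

Choose traces $y_s$ for the strings $s\in I_{n+1}$ in lexicographic order, subject to two requirements: $y_s$ differs from all earlier choices, and the traces assigned to the nonempty prefixes of $s$, ordered by length, form a good sequence. The proper prefixes of $s$ precede $s$. So there are uncountably many options at each step, whatever was chosen before. Hence the families $y$ obtainable in this way form a large set.

Each such $y$ splits $\rho_n$. Indeed, any single node, and the entries of any tracked tuple, are prefixes of some string $s$ of length $m$. The traces along the prefixes of $s$ form a member of $\Fit(\rho_n)$, in which the trace assigned to a prefix $s'$ has index $(s')^-$. This gives the required conditions on prefixes and on acceptance.

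By Lemma~\ref{lem:split}, the countably many sets $\Fit(\rho)$, for the extensions $\rho$ of $\rho_n$ by one level, cover a large set. One of them is large, and we let $\rho_{n+1}$ be the corresponding extension.
\end{proof}

For perfect models, we use the \emph{binary template}. It has $I_n=\{0,1\}^n$, and the parent of a string is obtained by deleting its last symbol. A tuple is tracked if distinct entries have distinct parents.

\begin{lem}\label{lem:binary}
$R$ has a perfect model if and only if the binary template has a realisation.
\end{lem}

\begin{proof}
The set of all branches is coherent. So, by Lemma~\ref{lem:sound}, a realisation gives a model that is a continuous injective image of $\{0,1\}^\omega$, and hence perfect.

Conversely, let $T$ be a perfect model. We argue as in Lemma~\ref{lem:string}, now keeping $\Fit(\rho_n)$ non-meagre in $T^{I_n}$. This holds for $n=0$ by the Baire category theorem.

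The set $\Fit(\rho_n)$ is Borel, as $\omega$-regular languages are. Being non-meagre, it is therefore comeagre in some product $\prod_{i\in I_n}U_i$ of nonempty open subsets of $T$. Let $V=\prod_{j\in I_{n+1}}U_{j^-}$. Consider one of the finitely many maps $f$ that select a child $f(i)$ of each $i\in I_n$. The projection $y\mapsto(y_{f(i)})_{i\in I_n}$ is continuous and open, so the preimage of $\Fit(\rho_n)$ is comeagre in $V$. The families with pairwise distinct members are also comeagre in $V$, since $T$ has no isolated points.

Each node, and each tracked tuple, lies in the range of some $f$. Hence every family in the intersection of these comeagre sets splits $\rho_n$. By Lemma~\ref{lem:split}, there is an extension $\rho_{n+1}$ such that $\Fit(\rho_{n+1})$ is non-meagre.
\end{proof}

Subsets of models of $R$ are models, so $R$ has a model containing a perfect set if and only if it has a perfect model. The upper bounds of Theorem~\ref{thm:uncountable} now follow from Lemmas~\ref{lem:exists}, \ref{lem:compact}, \ref{lem:string}, and~\ref{lem:binary}.

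\subsection{A Sentence Whose Largest Models Have Size $\aleph_1$}\label{sec:aleph}

The idea is to write the branches of the string template as traces, and to express that of any two traces, one eventually repeats all choices of the other.

\begin{proof}[Proof of Theorem~\ref{thm:aleph}]
Let $\ap=\{0,1\}$ and
\begin{align*}
\mathit{eq}&=(0_\pi\leftrightarrow0_{\pi'})\wedge(1_\pi\leftrightarrow1_{\pi'}),\\
\mathit{clash}&=(0_\pi\wedge1_{\pi'})\vee(1_\pi\wedge0_{\pi'}),\\
\mathit{sub}(\pi,\pi')&=(0_\pi\rightarrow0_{\pi'})\wedge(1_\pi\rightarrow1_{\pi'}).
\end{align*}
We define $\varphi_{\aleph_1}$ as
\[
\forall\pi.\ \forall\pi'.\ \G\neg(0_\pi\wedge1_\pi)\wedge(\mathit{eq}\W\mathit{clash})\wedge\big(\F\G\,\mathit{sub}(\pi,\pi')\vee\F\G\,\mathit{sub}(\pi',\pi)\big).
\]
Say that $t$ is \emph{below} $t'$ if $t(p)\subseteq t'(p)$ for all but finitely many $p$. The sentence makes three demands: every position is empty or carries one bit, distinct traces first differ by carrying opposite bits, and of any two traces one is below the other.

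First, we give a model of size $\aleph_1$. For a branch $b$ of the string template, let $t_b$ be the concatenation of $b(1),b(2),\dots$, where $b(n)$ is padded on the right with empty positions to length $|I_{n-1}|$. On the first level where two branches differ, their nodes have the same parent and thus the same length. So their traces first differ by carrying opposite bits. If $d\prec b$, then $t_d$ is below $t_b$. Hence the chain from Lemma~\ref{lem:chain} yields a model of size $\aleph_1$.

Next, let $T$ be any model and $t\in T$. We claim that only countably many traces of $T$ are below $t$. Suppose that $s,s'\in T$ agree on the positions before $n$, and that $s(p)\subseteq t(p)$ and $s'(p)\subseteq t(p)$ for all $p\ge n$. If $s\ne s'$, then they carry opposite bits at some position $p\ge n$. Both bits belong to $t(p)$, which is impossible. So a trace below $t$ is determined by such a number $n$ and its first $n$ letters, which proves the claim.

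Suppose that $|T|>\aleph_1$, and let $Y\subseteq T$ have size $\aleph_1$. By the claim, at most $\aleph_1$ traces of $T$ are below a member of $Y$. Pick $t\in T$ that is not among them. Then every member of $Y$ is below $t$, contradicting the claim.

Finally, suppose that $T$ is perfect. Then it carries a Borel probability measure $\mu$ without atoms. The relation ``below'' on $T$ is Borel, and by the claim and Fubini's theorem it is null for $\mu\times\mu$. So is its converse. But the two relations cover $T\times T$, a contradiction.
\end{proof}

\subsection{Other Quantifier Prefixes}\label{sec:prefixes}

We complete the classification. Only the second case below needs the results of this paper.

\begin{thm}
Fix a nonempty quantifier prefix. For sentences with this prefix, infinite satisfiability and uncountable satisfiability are
\begin{enumerate}
\item decidable, if the prefix is $\exists^m$ or $\exists^m\forall$;
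\item $\Pi^0_1$-complete, if it is $\exists^m\forall^k$ with $k\ge2$;
\item $\Sigma^1_1$-complete otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
Adding unused quantifiers does not change the nonempty models of a sentence. So (2) follows from Theorems~\ref{thm:infinite} and~\ref{thm:uncountable}, and for (1) we may assume that the prefix is $\exists^m\forall$. A sentence with this prefix and matrix $\psi$ has an infinite (uncountable) model if and only if there are traces $\bar s=(s_1,\dots,s_m)$ such that $\psi$ holds on every $(\bar s,s_i)$, and on $(\bar s,t)$ for infinitely (uncountably) many $t$. First-order logic with these two cardinality quantifiers is decidable over $\omega$-regular relations~\cite{KL08}.

For hardness in (3), it suffices to treat the prefix $\forall\exists$. We adapt the reduction in~\cite[Section~3.2]{FKTZ25}. It starts from the $\Sigma^1_1$-complete problem of whether a finite set of tiles admits a tiling of $\nats\times\nats$ in which infinitely many rows begin with a given tile $\tau_0$~\cite{Harel85}. Let the matrix say that $\pi$ is a horizontally matching row of tiles with exactly one marked position, that $\pi'$ fits on top of $\pi$, and that $\pi$ begins with $\tau_0$ or the mark of $\pi'$ lies strictly before that of $\pi$.

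A nonempty model provides an infinite stack of rows. As the mark cannot move left forever, infinitely many of them begin with $\tau_0$. Conversely, take such a tiling, and in row $j$ mark the least position $d$ such that row $j+d$ begins with $\tau_0$. These rows form a model. Labelling them in all possible ways with an unused proposition gives a model of size $\cont$.

For membership in (3), note that an infinite model has a countably infinite submodel, obtained by closing a countably infinite subset under Skolem functions. The existence of a countable model is expressed by a $\Sigma^1_1$ formula in~\cite[Section~3.1]{FKTZ25}, and requiring the listed traces to be distinct only adds an arithmetical condition.

For uncountable models, we use Keisler's $\omega$-completeness theorem~\cite{Keisler70}. It concerns countable theories in first-order logic with the quantifier ``there are uncountably many''. Such a theory has a model in which a given sort consists exactly of the standard natural numbers if and only if it is consistent in a fixed effective calculus extended by the $\omega$-rule. Derivability in this system is an arithmetical inductive definition, so consistency is $\Sigma^1_1$. We apply this to the theory with a sort for positions and a sort for traces that consists of the atomic diagram of $(\nats,<)$, the first-order translation of the sentence, the statement that traces with the same labels are equal, and the statement that there are uncountably many traces.
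\end{proof}

\section{Cliques, Separation, and Information Flow}

In this section, we apply our results to questions that do not mention satisfiability.

\subsection{Automatic graphs}

An \emph{$\omega$-automatic graph} is given by an $\omega$-regular set $V$ of words, an $\omega$-regular equivalence on $V$ whose classes are the vertices, and a compatible $\omega$-regular edge relation that is symmetric and has no loops.

\begin{cor}
It is $\Pi^0_1$-complete to decide whether an $\omega$-automatic graph has an infinite clique, and whether it has an uncountable clique. The existence of a clique of size $\cont$ is undecidable, and for one particular $\omega$-automatic graph it is equivalent to the continuum hypothesis.
\end{cor}

\begin{proof}
Let $R$ relate two words of $V$ if they are equal or adjacent. Its models are the sets of representatives of cliques, so Lemmas~\ref{lem:compact}, \ref{lem:comb}, and~\ref{lem:string} give the upper bounds. Conversely, for a $\forall\forall$ sentence, join two distinct traces if together they form a model. The cliques of this graph with at least two elements are the models with at least two elements. Now apply Theorems~\ref{thm:gap} and~\ref{thm:aleph}.
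\end{proof}

A binary relation on finite words is \emph{automatic} if it is accepted by a finite automaton that reads both words in lockstep, padding the shorter one. It is \emph{recognisable} if it is a finite union of products of regular languages. An \emph{automatic graph} has a regular set of vertices and an automatic edge relation. A \emph{regular colouring} partitions the vertices into finitely many regular independent sets.

\begin{cor}
\leavevmode
\begin{enumerate}
\item Whether an automatic graph has cliques of every finite size is $\Pi^0_1$-complete, and whether its chromatic number is finite is undecidable.
\item Whether an automatic graph has a regular colouring is $\Sigma^0_1$-complete.
\item Given automatic relations $E$ and $E'$, it is $\Sigma^0_1$-complete to decide whether some recognisable relation contains $E$ and is disjoint from $E'$.
\end{enumerate}
\end{cor}

\begin{proof}
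The first-order theory of automatic relations is decidable. So one can test for a clique of a given size, and verify a given colouring or separator. This gives the upper bounds.

For the lower bounds, let $G_M$ be the automatic graph on $\Sigma_0^*$ that joins distinct words $u,v$ if $u\to v$ or $v\to u$. By Lemma~\ref{lem:rows}, it has cliques of every finite size if $M$ runs forever, and a regular colouring if $M$ halts. This proves (1) and (2).

For (3), let $E$ be the edge relation of $G_M$ and let $E'$ be the identity. As observed in~\cite{BFM23}, a separator exists if and only if a regular colouring does. Indeed, a colouring yields the separator ``has a different colour''. Conversely, let $\bigcup_i L_i\times L'_i$ be a separator, and colour each word by the set of those $L_i$ and $L'_i$ that contain it. If an edge $(u,v)$ were monochromatic, then the separator would contain $(u,u)$.
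\end{proof}

\subsection{Bounded leakage}

A policy that fails may still hold once a finite amount of information is declassified. One way to formalise this is to require the policy only for pairs of traces that agree on finitely many trace properties.

\begin{cor}
Given a matrix $\psi$ with two trace variables, it is $\Sigma^0_1$-complete to decide whether there are LTL formulas $\theta_1,\dots,\theta_m$ such that any two traces that agree on all $\theta_i$ satisfy $\psi$.
\end{cor}

\begin{proof}
A candidate list of formulas can be verified by an LTL validity test. For hardness, let $\psi$ say that the two traces are equal or do not form a model of $\varphi_M$. If $M$ halts, then Theorem~\ref{thm:gap} provides the formulas. Otherwise, $\varphi_M$ has an infinite model, and any finitely many formulas fail to distinguish two of its traces.
\end{proof}

Our last result concerns a single finite transition system. Divide its propositions into secret \emph{inputs} and public \emph{outputs}. A \emph{code} is a set $X$ of input sequences of traces of the system such that any two traces with different inputs from $X$ have different outputs. With a code of size $2^n$, whoever controls the input can pass $n$ bits to an observer, regardless of how the system resolves its nondeterminism.

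\begin{cor}
It is $\Pi^0_1$-complete to decide whether a finite transition system has codes of every finite size.
\end{cor}

\begin{proof}
The existence of a code of size $n$ is expressed by a HyperLTL sentence with prefix $\exists^n\forall\forall$, and model checking is decidable~\cite{CFKMRS14}. This gives the upper bound.

For hardness, use the input alphabet $\Sigma_0\cup\{\diamond\}$. Let $L$ be the regular set of pairs $(u\diamond,v\diamond)$ such that $u$ and $v$ are adjacent in $G_M$. The system first chooses a side $s\in\{1,2\}$, without showing it. In each later step, it receives an arbitrary input letter $a$ and chooses an arbitrary letter $b$. It outputs $(a,b)$ if $s=1$, and $(b,a)$ if $s=2$. It also runs a deterministic automaton for $L$ on these pairs, and additionally outputs $s$ whenever this automaton is in an accepting state.

Consider two traces with different inputs $x$ and $y$. If they choose the same side, then their outputs differ. Otherwise, say that $x$ is on side $1$. The outputs are equal if and only if each trace has guessed the input of the other and no prefix of $(x,y)$ is in $L$. As $L$ is symmetric, $\{x,y\}$ is therefore a code if and only if $x$ and $y$ start with $u\diamond$ and $v\diamond$ for adjacent $u$ and $v$. So there is a code of size $n$ if and only if $G_M$ has a clique of size $n$, and Lemma~\ref{lem:rows} applies.
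\end{proof}

\section{Related Work}

Finkbeiner and Hahn~\cite{FH16} identified the $\exists^*\forall^*$ fragment as the decidable prefix class of HyperLTL. Fortin et al.~\cite{FKTZ25} determined the degree of undecidability of the full logic, and their bounds on the size of minimal models were the starting point for our work. Mascle and Zimmermann~\cite{MZ20} study models subject to finite size bounds, and Beutner et al.~\cite{BCFHK22} study safety and liveness fragments with quantifier alternation. More recently, exact complexities have been obtained for second-order~\cite{FRZ} and asynchronous~\cite{RZ26} extensions of HyperLTL. In contrast, our lower bound concerns ordinary, synchronous $2$-safety sentences.

For automatic graphs over finite words, Rubin~\cite{Rubin08} showed that the quantifier asserting an infinite clique can be effectively eliminated, and Bergstr\"a{\ss}er et al.~\cite{BGLZ22} determined the complexity. This is consistent with our undecidability result for unbounded finite cliques, as each clique of $G_M$ consists of words of one length. Over infinite words, Kuske~\cite{Kuske10} studied which forms of Ramsey's theorem survive and raised the decision problem. Bergstr\"a{\ss}er and Ganardi~\cite{BG23} gave an algorithm for infinite cliques when the graph is the complement of an equivalence relation. Barcel\'o et al.~\cite{BFM23} proved that separability and regular colourability are equivalent, and that they are undecidable when the number of products or colours is fixed in advance; see also~\cite{Morvan25}.

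Section~\ref{sec:uncountable} draws on set theory. Shelah~\cite{Shelah99}, and Kubi\'s and Vejnar~\cite{KV12}, constructed $F_\sigma$ subsets of the plane that contain an uncountable square but no perfect one. Theorem~\ref{thm:aleph} shows that this already happens for an LTL-definable relation. Its cardinality bound is Sierpi\'nski's classical argument on relations with countable sections. The string template is modelled on Velleman's $\omega$-morasses~\cite{Velleman84} and Todor\v{c}evi\'c's construction schemes~\cite{Todorcevic17}, and largeness in Lemma~\ref{lem:string} is an iteration of Keisler's quantifier. Lemma~\ref{lem:binary} is a category argument in the style of Mycielski's theorem~\cite{Kechris95}. What brings these constructions down to $\Pi^0_1$ is Lemma~\ref{lem:compact}, which depends on the relation being $\omega$-regular.

\section{Conclusion}

The decidability of universal HyperLTL is lost as soon as one asks for infinitely many traces. With at least two universal quantifiers and no existential quantifier after them, infinite, uncountable, and perfect satisfiability are all $\Pi^0_1$-complete, while the existence of a model of size $\cont$ can depend on the continuum hypothesis. The same constructions settle the clique problem for $\omega$-automatic graphs and the separability problem for automatic relations.

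Two questions remain. We have not determined which cardinals strictly between $\aleph_1$ and $\cont$ can consistently be the size of a largest model of a universal sentence. We also do not know the exact complexity of the clique problems for graphs presented by automata on infinite trees, to which only our lower bounds carry over directly.

\end{document}
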